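\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\DCI}{DCI}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[The Cayley isomorphism property for $C_2^5\times C_p$]{An elementary proof of the Cayley isomorphism property for $C_2^5\times C_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a $\DCI$-group if the connection sets of any two isomorphic Cayley digraphs over it differ by a group automorphism. Ryabov showed, using Schur rings and a computer enumeration, that $C_2^5\times C_p$ is a $\DCI$-group exactly when the prime $p$ is odd. We give a short self-contained proof that needs neither. It uses a count of walks modulo $p$, Sylow's theorem, and a suitable choice of basis in $C_2^5$.
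\\
\\
\textbf{Keywords}: Cayley digraphs, $\DCI$-groups, elementary abelian groups.
\\
\textbf{MSC}: 05C25, 05C60, 20B25.
\end{abstract}

\maketitle

\section{Introduction}

For a subset $S$ of a finite group $G$, the \emph{Cayley digraph} $\cay(G,S)$ has the elements of $G$ as vertices and an arc from $g$ to $sg$ for all $g\in G$ and $s\in S$. Each $\varphi\in\aut(G)$ is an isomorphism from $\cay(G,S)$ to $\cay(G,\varphi(S))$. One calls $G$ a \emph{$\DCI$-group} if, conversely, $\cay(G,S)\cong\cay(G,S')$ always implies that $S'=\varphi(S)$ for some $\varphi\in\aut(G)$.

The subject began with a conjecture of \'Ad\'am~\cite{Adam} on cyclic groups, and the cyclic $\DCI$-groups were eventually determined by Muzychuk~\cite{M1,M2}. The classification problem for all finite groups, raised by Babai and Frankl~\cite{BF}, is still open. P\'alfy~\cite{Pal} gives a recent account.

Among elementary abelian groups, $C_2^5$ was settled positively by Conder and Li~\cite{CLi} with a computer, and $C_p^5$ for odd $p$ by Feng and Kov\'acs~\cite{FK}. Nowitz~\cite{Now} showed that $C_2^6$ is not a $\DCI$-group. For distinct primes $p$ and $q$, the groups $C_q^k\times C_p$ with $k=2,3,4$ were shown to be $\DCI$-groups in~\cite{KM,MS,KR}. Our purpose is to give a simple proof of the following theorem of Ryabov~\cite{Ry}.

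\begin{theo}\label{main}
For a prime $p$, the group $C_2^5\times C_p$ is a $\DCI$-group if and only if $p$ is odd.
\end{theo}

The proof in~\cite{Ry}, the only earlier one known to us, rests on the theory of generalized wreath and star products of Schur rings and on the result for $C_2^4\times C_p$. It also needs the computer enumeration of the Schur rings over $C_2^5$, one hundred of which are then inspected. The proof below uses no Schur rings, no computer, and no earlier result on $\DCI$-groups.

There are two steps. First we replace an isomorphism of Cayley digraphs over $C_2^n\times C_p$ by one of the form $(x,i)\mapsto(g(x),\lambda(x)i)$. The permutation $g$ defines a second addition on $C_2^n$. Then, for $n=5$, we choose five basis vectors so that $g$ can be replaced by the linear map agreeing with it on these vectors.

The first step is built from known ideas. Taking $p$th powers modulo $p$ is the argument behind the Schur--Wielandt multiplier theorems~\cite[\S23]{Wi}; here it replaces the structure theorems of~\cite{EKP,MS} used in~\cite{Ry}. Wu, Qin, Yu and Gao~\cite[Section~3]{WQYG} use the same device to make an isomorphism act identically on all fibres, as we do at the end of Lemma~\ref{twist}. Conjugation into a common Sylow subgroup goes back to Babai~\cite{Babai}; see~\cite{Dob,Som2} for its use on direct products. The second step is closest in spirit to Morris's proof for $C_p^4$~\cite{Mor}, which also compares two regular groups along a common chain of block systems. The main new ingredient is Proposition~\ref{core}. Its hypothesis is weak enough to allow a nonconstant $\lambda$, so the factor $C_p$ produces no additional cases.

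Sections~2 and~3 carry out the two steps. In Section~4 we combine them and, for completeness, verify a known counterexample for $p=2$.

\medskip
\noindent{\bf Notation.}

From now on abelian groups are written additively, and maps are composed from right to left.

The field of order $p$ is $\F_p$, and $V=\F_2^n$.

If $X$ is a subset of an abelian group $A$, then $\underline{X}=\sum_{x\in X}[x]$ in the group algebra $\F_p[A]$. This algebra is commutative of characteristic $p$, so $\underline{X}^p=\sum_{x\in X}[px]$.

Given subspaces $0=V_0<V_1<\dots<V_n=V$, the \emph{height} $h(x)$ of $x\in V$ is the least $k$ with $x\in V_k$.

\section{Twisted isomorphisms}

In this section $n$ is arbitrary, $p$ is an odd prime, and $G=V\times\F_p$. For $S\subseteq G$ and $x\in V$ put
$$S_x=\{i\in\F_p:\ (x,i)\in S\},\qquad W(S)=\langle x\in V:\ \varnothing\neq S_x\neq\F_p\rangle.$$

\begin{lemm}\label{blocks}
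Every isomorphism from $\cay(G,S)$ to $\cay(G,S')$ maps the cosets of $W(S)\times\{0\}$ onto the cosets of $W(S')\times\{0\}$.
\end{lemm}

\begin{proof}
Join $\xi$ to $\eta$ if the number of directed walks of length $p$ from $\xi$ to $\eta$ in $\cay(G,S)$ is not divisible by $p$. Modulo $p$, this number is the coefficient of $[\eta-\xi]$ in
$$\underline{S}^p=\sum_{x\in V}|S_x|\,[(x,0)].$$
Hence the connected components of the new graph are the cosets of $W(S)\times\{0\}$. The same holds for $S'$, and isomorphisms preserve numbers of walks.
\end{proof}

For the rest of the section let $W(S)=W(S')=W$. A \emph{twisted isomorphism} from $S$ to $S'$ is a permutation $g$ of $V$ which permutes the $W$-cosets and satisfies
\begin{equation}\label{tw}
S'_{g(x)+g(y)}=\lambda(x)S_{x+y}\qquad(x,y\in V)
\end{equation}
for some function $\lambda:V\to\F_p\setminus\{0\}$ that is constant on each $W$-coset. Composites and inverses of twisted isomorphisms are twisted isomorphisms: for $g_2g_1$ take the function $\lambda_2(g_1(x))\lambda_1(x)$, and for $g^{-1}$ take $\lambda(g^{-1}(x))^{-1}$.

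\begin{lemm}\label{twist}
If $\cay(G,S)\cong\cay(G,S')$, then there is a twisted isomorphism from $S$ to~$S'$.
\end{lemm}

\begin{proof}
Let $f$ be an isomorphism from $\cay(G,S)$ to $\cay(G,S')$. For $B\in V/W$, let $\rho_B$ add $(0,1)$ to the vertices in $B\times\F_p$ and fix all other vertices. If $x\notin W$, then each of $S_x$, $S'_x$ is $\varnothing$ or $\F_p$. So $\rho_B$ is an automorphism of both digraphs. The $\rho_B$ generate a $p$-group $N$, and both $N$ and $f^{-1}Nf$ lie in $\aut(\cay(G,S))$. By Sylow's theorem, after composing $f$ with an automorphism of $\cay(G,S)$, we may assume that $\langle N,f^{-1}Nf\rangle$ is a $p$-group.

By Lemma~\ref{blocks}, $f$ permutes the sets $B\times\{i\}$. Fix $B$ and let $f(B\times\{0\})=B'\times\{\mu_B\}$. On the collection of these sets, $\rho_B$ and $f^{-1}\rho_{B'}f$ induce two $p$-cycles, both of which move $B\times\{0\}$. The union of their supports is an orbit of a $p$-group and has fewer than $2p$ elements, so it has exactly $p$ elements. Since $p^2$ does not divide $p!$, the two cycles are powers of each other. Thus, for some $\lambda_B\neq0$,
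$$f(B\times\{i\})=B'\times\{\lambda_Bi+\mu_B\}\qquad(i\in\F_p).$$
The map $B\mapsto B'$ is a bijection. Composing $f$ on the left with an element of $N$, we make every $\mu_B$ zero. Then $f(x,0)=(g(x),0)$ for a permutation $g$ of $V$ with $g(B)=B'$. Put $\lambda(x)=\lambda_{x+W}$. We check Eq.~\eqref{tw}.

If $x+y\notin W$, then $g(x)+g(y)\notin W$, so each side of Eq.~\eqref{tw} is $\varnothing$ or $\F_p$. As $f$ is an isomorphism, one side contains $0$ exactly when the other does.

Now let $x$ and $y$ lie in one coset $B$. Fix $i\in\F_p$ and put $X=\{a\in W:\ i\in S_a\}$. Consider the directed walks of length $p$ from $(x,0)$ to $(y,0)$ in $\cay(G,S)$ which, for every $j$, are in $B\times\{ji\}$ after $j$ steps. Modulo $p$, their number is the coefficient of $[x+y]$ in $\underline{X}^p=\underline{X}$. So it is nonzero modulo $p$ exactly when $i\in S_{x+y}$. The map $f$ carries these walks bijectively to the walks of length $p$ from $(g(x),0)$ to $(g(y),0)$ in $\cay(G,S')$ which are in $B'\times\{j\lambda_Bi\}$ after $j$ steps. By the same count, their number is nonzero modulo $p$ exactly when $\lambda_Bi\in S'_{g(x)+g(y)}$.
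\end{proof}

Let $\oplus$ be a second operation that makes $V$ an elementary abelian group with identity $0$, and let $\sim$ be an equivalence relation on $V$. We call the pair $(\oplus,\sim)$ \emph{admissible} if there are subspaces $0=V_0<V_1<\dots<V_n=V$ such that

\smallskip
(A1) $x\oplus V_k=x+V_k$ for all $x$ and $k$;

(A2) $(x\oplus a)+(y\oplus a)\sim x+y$ whenever $h(a)\leq h(x+y)$.

\begin{lemm}\label{adm}
If there is a twisted isomorphism from $S$ to $S'$, then there is one, say $g$, such that $g(0)=0$ and the pair defined by
$$x\oplus y=g^{-1}(g(x)+g(y)),\qquad x\sim y\iff S_x=S_y$$
is admissible.
\end{lemm}

\begin{proof}
Let $g$ be a twisted isomorphism from $S$ to $S'$ and $T$ the group of translations of $V$. The group $M$ of twisted isomorphisms from $S$ to itself contains $T$ and $g^{-1}Tg$. By Sylow's theorem, after replacing $g$ by an element of $gM$, we may assume that $Q=\langle T,g^{-1}Tg\rangle$ is a $2$-group. Composing $g$ on the left with a translation does not change $Q$, so we may also assume that $g(0)=0$. Note that $g^{-1}Tg$ consists of the maps $y\mapsto x\oplus y$.

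The group $Q$ permutes the $W$-cosets, so the stabilizer $Q_0$ of $0$ lies in the setwise stabilizer of $W$. Since $Q$ is a $2$-group, there is a chain $Q_0<Q_1<\dots<Q_n=Q$ with all indices equal to $2$ which passes through the latter stabilizer. The orbits $V_k=Q_k(0)$ are blocks of $Q$ of size $2^k$, and one of them is $W$. The image of $V_k$ under $Q$ that contains $x$ equals both $x+V_k$ and $x\oplus V_k$. This gives (A1), and taking $x\in V_k$ shows that $V_k$ is a subspace.

Let $h(a)\leq h(x+y)$, and put $x'=x\oplus a$ and $y'=y\oplus a$. Then $g(x')+g(y')=g(x)+g(y)$, so Eq.~\eqref{tw} gives
$$\lambda(x')S_{x'+y'}=\lambda(x)S_{x+y}.$$
If $x+y\notin W$, then $S_{x+y}$ is $\varnothing$ or $\F_p$, and the scalars do not matter. If $x+y\in W$, then $a\in W$ because $W$ belongs to the chain. Hence $x'\in x+W$ and $\lambda(x')=\lambda(x)$. In both cases $S_{x'+y'}=S_{x+y}$, which is (A2).
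\end{proof}

\section{Admissible pairs over $C_2^5$}

Throughout this section $n=5$ and $(\oplus,\sim)$ is an admissible pair with chain $(V_k)$.

\begin{prop}\label{core}
There is a group isomorphism $\alpha:(V,+)\to(V,\oplus)$ such that $\alpha(x)\sim x$ for all $x\in V$.
\end{prop}

We prove the proposition at the end of the section, after comparing the two operations.

By (A1), each $V_k$ is a subgroup for both operations, with the same cosets. The operations agree on $V_2$ and on $V/V_3$, since in an elementary abelian group of order $4$ the sum of two distinct nonzero elements is the third. If $a\in V_k\setminus V_{k-1}$, then $x\oplus a$ and $x+a$ both lie in $(x+V_k)\setminus(x+V_{k-1})$, which is a single $V_{k-1}$-coset. So if we fix vectors $z,t,u$ of heights $1,2,3$, we can write
$$x\oplus z=x+z,\qquad x\oplus t=x+t+\delta(x),\qquad x\oplus u=x+u+\eps(x),$$
where $\delta(x)\in V_1=\{0,z\}$ and $\eps(x)\in V_2$. In particular,
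\begin{equation}\label{low}
x\oplus b\in\{x+b,\ x+b+\delta(x)\}\qquad(x\in V,\ b\in V_2).
\end{equation}
The identities $(x\oplus z)\oplus t=(x\oplus t)\oplus z$ and $(x\oplus t)\oplus t=x$ give $\delta(x\oplus z)=\delta(x\oplus t)=\delta(x)$. Thus $\delta$ is constant on $V_2$-cosets, and the subspace
$$U=\{x\in V:\ \delta(x+y)=\delta(y)\text{ for all }y\in V\}$$
contains $V_2$. Since $\delta(0)=0$, the function $\delta$ vanishes on $U$.

We need only two consequences of (A2):
\begin{align}
x\oplus y&\sim x+y&&\text{if }h(x)\neq h(y),\label{sum}\\
x&\sim x+z&&\text{if }x\notin U.\label{per}
\end{align}
For Eq.~\eqref{sum}, assume that $h(x)<h(y)$ and take $a=x$. For Eq.~\eqref{per}, choose $y$ with $\delta(x+y)\neq\delta(y)$. Then $x+z=((x+y)\oplus t)+(y\oplus t)\sim x$, because $h(t)<h(x)$.

If $v$ and $w$ have heights $4$ and $5$, then $z,t,u,v,w$ is a basis for both operations. Let $\alpha_{v,w}:(V,+)\to(V,\oplus)$ be the isomorphism fixing these five vectors.

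\begin{lemm}\label{basis}
Put $D=u+v+w+V_2$ and suppose that

\smallskip
{\rm(i)} if the sum of two of the vectors $u,v,w$ lies in $U$, then both summands do;

{\rm(ii)} $U=V$ or $D\cap U=\varnothing$;

{\rm(iii)} $x\sim x+\eps(w)$ for all $x\in D$.

\smallskip
\noindent Then $\alpha_{v,w}(x)\sim x$ for all $x\in V$.
\end{lemm}

\begin{proof}
The map $\alpha=\alpha_{v,w}$ fixes $V_2$ pointwise. Write $x$ as the sum of some $b\in V_2$ and $m$ of the vectors $u,v,w$. If $m=0$, then $\alpha(x)=x$. If $m=1$, apply Eq.~\eqref{sum}.

Let $m=2$, say $x=b+y_1+y_2$. By Eqs.~\eqref{sum} and~\eqref{low},
$$\alpha(x)=(y_1\oplus b)\oplus y_2\sim(y_1\oplus b)+y_2\in\{x,\ x+\delta(y_1)\}.$$
If $x\in U$, then $y_1\in U$ by (i), so $\delta(y_1)=0$. If $x\notin U$, apply Eq.~\eqref{per}.

Let $m=3$, so that $x\in D$. Put $y=w\oplus u=w+u+\eps(w)$. In the same way,
$$\alpha(x)=(y\oplus b)\oplus v\sim(y\oplus b)+v\in\{x+\eps(w),\ x+\eps(w)+\delta(y)\}.$$
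The last two elements are equal if $U=V$. Otherwise they are equivalent by (ii) and Eq.~\eqref{per}. Now apply (iii).
\end{proof}

Let $E$ and $E'$ be the two $V_3$-cosets outside $V_4$, in either order. The next lemma will supply condition (iii).

\begin{lemm}\label{four}
Let $d\in V_2\setminus\{0\}$. Suppose that $x\oplus d=x+d$ for all $x\in V$ and $x\sim x+d$ for all $x\in E$. Then $E$ contains a $V_2$-coset $D$ such that $x\sim x+\eps(w)$ for all $x\in D$ and $w\in E'$.
\end{lemm}

\begin{proof}
If one of the two $V_2$-cosets in $E$ lies in a single equivalence class, take it as $D$. Assume that neither does, and put $Z=\{0,d\}$. Each $Z$-coset in $E$ lies in a single class, so
\begin{equation}\label{sep}
x,y\in E,\quad x\sim y,\quad x+y\in V_2\quad\Longrightarrow\quad x+y\in Z.
\end{equation}
We show that $\eps(w)\in Z$ for all $w\in E'$; then either coset serves as $D$.

Fix $v$ of height $4$ and put $\sigma(x)=v\oplus(v+x)$ for $x\in E$. Then $\sigma$ is a permutation of $E$, and $\sigma(x)\sim x$ by Eq.~\eqref{sum}. It permutes the four $Z$-cosets in $E$ and preserves their division into two pairs given by the $V_2$-cosets. There are eight such permutations of four points: the four translations by elements of $V_3/Z$, two transpositions within a pair, and two $4$-cycles. The square of such a $4$-cycle interchanges the points of each pair. So Eq.~\eqref{sep}, applied to $y=\sigma(x)$ and to $y=\sigma^2(x)$, excludes the transpositions and the $4$-cycles. Hence $\sigma$ is a translation modulo $Z$. That is, there is $c\in V$ such that
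$$v\oplus y\equiv y+c\pmod Z\qquad(y\in E').$$

Let $w\in E'$. The elements $(v\oplus w)\oplus u$ and $(v\oplus w)+u$ lie in one $V_2$-coset in $E$ and are equivalent by Eq.~\eqref{sum}. By Eq.~\eqref{sep}, they are congruent modulo $Z$. Therefore
$$(w\oplus u)+c\equiv v\oplus w\oplus u\equiv(v\oplus w)+u\equiv w+u+c\pmod Z,$$
which means that $\eps(w)\in Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
It suffices to find $v$ and $w$ of heights $4$ and $5$ satisfying conditions (i)--(iii) of Lemma~\ref{basis}.

\medskip
\noindent\textbf{Case 1: $U+V_3\neq V$.}

The subspace $U$ meets at most one of the three cosets $V_4\setminus V_3$, $E$, $E'$. Label the last two so that $E\cap U=\varnothing$. By Eq.~\eqref{per}, Lemma~\ref{four} applies with $d=z$ and gives a coset $D\subseteq E$. Choose $v\in V_4\setminus V_3$ and $w\in E'$ with $u+v+w\in D$. Then (ii) and (iii) hold.

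Either one of $v$, $w$ can be prescribed arbitrarily in its $V_3$-coset. So if $U$ meets one of these two cosets, we take the corresponding vector in $U$. Now $u+v\in U$ forces $v\in U$, and $u+w\in U$ forces $w\in U$; in either case $u\in U$ as well. Finally, $v+w\in E$ lies outside $U$. Thus (i) holds.

\medskip
\noindent\textbf{Case 2: $U+V_3=V$ and $U\neq V$.}

Here $u\notin U$, and $U$ contains vectors $v$ and $y$ of heights $4$ and $5$. Conditions (i) and (ii) hold both for $w=y$ and for $w=y+v$. If $\eps(y)\in V_1$, take $w=y$; then (iii) follows from Eq.~\eqref{per}. Otherwise take $w=y+v$. Then $D=y+u+V_2$ contains the equivalent elements $y+u$ and $y\oplus u$, which lie in different $V_1$-cosets. By Eq.~\eqref{per}, all four elements of $D$ are equivalent, and (iii) holds.

\medskip
\noindent\textbf{Case 3: $U=V$.}

Conditions (i) and (ii) are automatic. If $\eps(w)=0$ for some $w\notin V_4$, take this $w$ and any $v$. So assume that $\eps$ has no zero outside $V_4$.

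Since $\delta=0$, we have $x\oplus b=x+b$, and hence $\eps(x+b)=\eps(x)$, for all $x\in V$ and $b\in V_2$. Also $\eps(x\oplus u)=\eps(x)$, because $(x\oplus u)\oplus u=x$. So $\eps$ takes a constant value $d\neq0$ on $E$. For $x\in E$, Eq.~\eqref{sum} gives $x\sim(x+u)\oplus u=x+d$. Thus Lemma~\ref{four} gives a coset $D\subseteq E$, and any $v\in V_4\setminus V_3$ and $w\in E'$ with $u+v+w\in D$ satisfy (iii).
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $p$ be odd, $V=\F_2^5$, and $G=V\times\F_p$. Suppose that $\cay(G,S)\cong\cay(G,S')$. By Lemma~\ref{blocks}, $W(S)$ and $W(S')$ have the same dimension. After applying an automorphism of $G$ to $S'$, we may assume that they are equal. Lemmas~\ref{twist} and~\ref{adm} provide a twisted isomorphism $g$ with $g(0)=0$ whose pair $(\oplus,\sim)$ is admissible. Take $\alpha$ as in Proposition~\ref{core}.

Since $g$ is an isomorphism from $(V,\oplus)$ to $(V,+)$, the map $\beta=g\alpha$ is an automorphism of $(V,+)$. Eq.~\eqref{tw}, applied to the vectors $0$ and $\alpha(x)$, gives
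$$S'_{\beta(x)}=\lambda(0)S_{\alpha(x)}=\lambda(0)S_x\qquad(x\in V).$$
So the automorphism $(x,i)\mapsto(\beta(x),\lambda(0)i)$ of $G$ maps $S$ onto $S'$. Hence $G$ is a $\DCI$-group.

For $p=2$ the assertion is the theorem of Nowitz~\cite{Now}. We verify it with a quadratic and a cubic bent function, whose Cayley graphs are known to be isomorphic (see Leopardi~\cite{Leo}). The isomorphism is a polynomial map of the kind used in~\cite{Som1}. Let $G=\F_2^3\times\F_2^3$ and
$$S=\{(a,b):\ a\cdot b=1\},\qquad S'=\{(a,b):\ a\cdot b+a_1a_2a_3=1\},$$
where $a\cdot b=a_1b_1+a_2b_2+a_3b_3$. Put $\psi(x)=(x_2x_3,x_1x_3,x_1x_2)$. Then
$$a\cdot(\psi(x+a)+\psi(x))=a_1a_2a_3,$$
because on the left each term involving $x$ occurs twice and $a_1a_2a_3$ occurs three times. The permutation $(x,y)\mapsto(x,y+\psi(x))$ turns a difference $(a,b)$ into $(a,b+\psi(x+a)+\psi(x))$. So it is an isomorphism from $\cay(G,S)$ to $\cay(G,S')$. However, the indicator functions of $S$ and $S'$ have degrees $2$ and $3$ as Boolean functions, and an invertible linear substitution preserves the degree. Hence no automorphism of $G$ maps $S$ onto $S'$. \qed

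\begin{rem}
For odd $p$ the same argument applies to coloured Cayley digraphs, that is, to tuples of connection sets. Read $S_x$ as the tuple of fibres over $x$, let $W(S)$ be spanned by those $x$ for which some fibre is neither $\varnothing$ nor $\F_p$, and count walks in one colour at a time.
\end{rem}

\end{document}
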